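\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\begin{document}
\begin{frontmatter}
\title{Learning the exogenous rate of a nearly unstable Hawkes process: a short proof and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nearly unstable heavy-tailed Hawkes process observed on $[0,T]$, Herrera-Mar\'in proved that the joint maximum likelihood estimator recovers the exogenous rate $\mu$ at the rate $\{Q_T/\log\log Q_T\}^{1/2}$, where $Q_T$ is the observed information. Its relative error for the margin $1-\rho$ is tight, and no estimator can make that error vanish uniformly. The proof passes through the rough Volterra scaling limit and the atom of that limit at zero. We give a short proof that works at finite $T$ and uses no scaling limit. Integrating the Laplace equation of a single cluster against a subadditive weight shows that $Q_T$ has the order of $\mu T$, the expected number of immigrants. The first-order condition for the likelihood and Chebyshev's inequality then bound both estimation errors at once. The argument yields the optimal deterministic rate $(\mu T)^{1/2}$, with no iterated logarithm. It also proves the corresponding theorem for long windows, uniformly in the burn-in, and it needs only an upper bound on the tail of the kernel.
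\end{abstract}

\begin{keyword}
Hawkes processes \sep nearly unstable processes \sep heavy tails \sep maximum likelihood \sep cluster representation
\MSC[2020] 60G55 \sep 62M09
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hawkes models fitted to financial data often have a branching ratio close to one, and the meaning of such fits is disputed \cite{HBB,FS}. It is therefore useful to know which parameters a nearly critical record can determine. Consider a linear Hawkes process with baseline $\mu$ and branching ratio $\rho$ in the regime of Jaisson and Rosenbaum \cite{JR16}, where the kernel has tail exponent $\gamma\in(1/2,1)$, $1-\rho\asymp T^{-\gamma}$ and $\mu\asymp T^{\gamma-1}$. Herrera-Mar\'in \cite[Theorem~5.8]{HM} proved that the joint maximum likelihood estimator satisfies
\begin{equation}\label{eq:HM}
\Big(\frac{Q_T}{\log\log(Q_T\vee e^e)}\Big)^{1/2}\Big(\frac{\hat\mu_T}{\mu}-1\Big)=O_P(1),\qquad
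\frac{1-\hat\rho_T}{1-\rho}=O_P(1),
\end{equation}
where $Q_T=\mu^2\int_0^T\lambda(t)^{-1}\dd t$ tends to infinity in probability, and that no estimator of $1-\rho$ is uniformly locally consistent in relative terms. We give a simpler proof of this theorem. Write $n=\mu T\asymp T^\gamma$ for the expected number of immigrants. The proof has three steps.

The first step shows that $Q_T$ has order $n$. The bound $Q_T\le n$ is trivial. For the lower bound we multiply the Laplace equation of one cluster by a subadditive weight and integrate. The linear terms nearly cancel, and the quadratic term that remains controls the solution (Lemma~\ref{lem:cluster}). It follows that the intensity is comparable to $\mu$ during a positive fraction of the record (Proposition~\ref{prop:Q}).

The second step shows that the number of events is at least of order $n^2$. If there were far fewer events, the compensator would exceed the count by more than a martingale fluctuation allows (Lemma~\ref{lem:count}).

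The third step is deterministic. Given these two lower bounds, the first-order condition at the maximiser bounds the errors in $\mu$ and $\rho$ together (Lemma~\ref{lem:basic}). All normalisations are nonrandom, so Chebyshev's inequality controls the scores.

The conclusion (Theorem~\ref{thm:main}) is stronger than \eqref{eq:HM}: we obtain $\hat\mu_T/\mu-1=O_P(n^{-1/2})$, and this rate is optimal. The order of $Q_T$ was left open in \cite[Section~8]{HM}. The same three steps prove the long-window results \cite[Theorems~5.9 and~5.11]{HM}.

\parhead{Related work.} The proof in \cite{HM}, the only earlier one known to us, obtains $Q_T\to\infty$ from the functional limit theorem of Horst, Xu and Zhang \cite{HXZ}, the affine transform formula \cite{ALP} and the Riccati--Volterra bounds of Friesen, Gerhold and Wiedermann \cite{FGW}. It then combines an exponential martingale inequality \cite{vdG95}, dyadic peeling, a perturbation bound for the score and an expansion of the profile likelihood. For windows it also uses the stationarity and ergodicity of the limit \cite{FJ,BFK}. None of these ingredients is needed here.

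Several ideas are taken from \cite{HM}. Its two-point lower bound is already short, and we reproduce it as Proposition~\ref{prop:lower}. The martingales $\xi_1,\xi_2$ below, the use of the event count as curvature in $\rho$, and the distinction between the start of the record and long windows also come from that paper. The cluster equation \eqref{eq:laplace} goes back to Hawkes and Oakes \cite{HO}; it is solved numerically in \cite[Section~6]{HM}, and Gao, Wang and Zhu \cite{GWZ} study its space--time version with exponential weights to obtain scaling limits. That a quadratic term can cap the solution of a Riccati--Volterra equation is the reason for the atom found in \cite{FGW} and by Bourdon and Jeannin \cite{BJ}. Lemma~\ref{lem:cluster} is an integrated, finite-$T$ counterpart of their bounds, and its proof follows the test-function method for nonlinear inequalities \cite{MP}. Comparing a maximiser with points on the segment joining it to the truth is standard in convex models \cite{vdG93}. The way we remove the denominators in Lemma~\ref{lem:basic} is Owen's argument for the multiplier in empirical likelihood \cite{Owen}. For the analogous questions in branching processes with immigration and in autoregression, see \cite{WW,Phillips}.

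\section{The model and its information index}\label{sec:model}

Let $g:(0,\infty)\to[0,\infty)$ be a known probability density such that, for some $\gamma\in(0,1)$ and $c_g<\infty$,
\begin{equation}\label{eq:tail}
\bar F(t):=\int_t^\infty g(s)\,\dd s\le c_g\,t^{-\gamma},\qquad t>0 .
\end{equation}
The kernel $g(t)=\gamma(1+t)^{-1-\gamma}$ of \cite{HM} satisfies this with $c_g=1$. Let $N$ be the Hawkes process started empty at time $0$, with event times $t_i$ and intensity
\[
\lambda(t)=\mu+\rho G(t),\qquad G(t)=\sum_{t_i<t}g(t-t_i).
\]
For fixed $\mu^*,\lambda^*>0$ the parameters depend on $T$ through
\begin{equation}\label{eq:scaling}
a:=1-\rho=\lambda^*T^{-\gamma},\qquad \mu=\mu^*T^{\gamma-1}.
\end{equation}
Thus $n=\mu T=\mu^*T^\gamma\to\infty$, while the information index $\mathcal I=an=\mu^*\lambda^*$ is constant. We take $T$ large enough that $\rho\ge1/2$. The letter $C$ denotes a constant that depends only on $(\gamma,c_g,\mu^*,\lambda^*)$ and may change from line to line.

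\parhead{Standard facts.} Apart from elementary inequalities, we use four classical results.

(F1) \emph{Cluster representation} \cite{HO}. The process $N$ can be built from immigrants $\sigma_k$, which form a Poisson process of rate $\mu$ on $(0,\infty)$, by letting every point $s$ independently produce a Poisson process of children with intensity $\rho g(\cdot-s)$.

(F2) \emph{Exponential formula} \cite{Kingman}. If $(s_k)$ is a Poisson process with intensity $\nu$ and the $Z_k$ are copies of a nonnegative random function $Z$, independent of each other and of $(s_k)$, then
\[
\E\exp\Big\{-\sum_kZ_k(s_k)\Big\}=\exp\Big\{-\int\big(1-\E e^{-Z(s)}\big)\nu(s)\,\dd s\Big\}.
\]

(F3) \emph{Isometry} \cite{Bremaud}. For a bounded predictable $f$ that vanishes after a fixed time, $\int f\,(\dd N-\lambda\,\dd t)$ has mean zero and variance $\E\int f^2\lambda\,\dd t$.

(F4) \emph{Likelihood ratio} \cite{Jacod}. The laws $P_0,P_1$ on $[0,T]$ of two such Hawkes processes, with intensities $\lambda_0,\lambda_1$, satisfy
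\[
\KL(P_0\|P_1)=\E_0\int_0^T\Big(\lambda_0\log\frac{\lambda_0}{\lambda_1}-\lambda_0+\lambda_1\Big)\dd t\le\E_0\int_0^T\frac{(\lambda_0-\lambda_1)^2}{\lambda_1}\,\dd t .
\]
The inequality is $\log y\le y-1$.

For a cluster rooted at $0$ with points $s_j$, root included, put $X(t)=\rho\sum_{s_j<t}g(t-s_j)$. By (F1),
\begin{equation}\label{eq:shot}
\lambda(t)=\mu+\sum_{\sigma_k<t}X_k(t-\sigma_k),
\end{equation}
where the $X_k$ are independent copies of $X$. A cluster has mean size $1/a$, so
\begin{equation}\label{eq:mean}
\int_0^\infty\E X(t)\,\dd t=\frac\rho a,\qquad \E\lambda(t)\le\mu+\frac{\mu\rho}a=\frac\mu a .
\end{equation}

\begin{proposition}[The margin cannot be learned; {\cite[Section~2]{HM}}]\label{prop:lower}
Let $\delta=\min\{1/2,\,1/(8\sqrt{\mathcal I})\}$, $\rho_0=\rho$ and $\rho_1=\rho-\delta a$. Let $P_j$ be the law of the record on $[0,T]$ under $(\mu,\rho_j)$. Every estimator $\tilde\rho$ satisfies
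\[
\max_{j=0,1}P_j\Big(\Big|\frac{1-\tilde\rho}{1-\rho_j}-1\Big|\ge\frac\delta3\Big)\ge\frac38 .
\]
\end{proposition}

\begin{proof}
We have $\lambda_0-\lambda_1=\delta aG$, $G\le\lambda_j/\rho_j$ and $\rho_0\rho_1\ge1/8$. By (F4) and \eqref{eq:mean},
\[
\KL(P_0\|P_1)\le8\delta^2a^2\,\E_0\int_0^T\lambda_0\,\dd t\le8\delta^2\mathcal I\le\tfrac18 .
\]
Pinsker's inequality $\TV\le(\KL/2)^{1/2}$ \cite{Tsybakov} gives $\TV(P_0,P_1)\le1/4$. Since $1-\rho_1=(1+\delta)a$ and $1+\delta/3\le(1+\delta)(1-\delta/3)$, the relative error cannot be below $\delta/3$ for both values of $j$. Hence the two probabilities sum to at least $3/4$.
\end{proof}

\section{Exogenous and endogenous information}\label{sec:information}

We treat the full record and later windows together. For $M\ge0$ and $H\ge1$ put
\[
W=\big(MT,(M+H)T\big],\qquad x(t)=\frac{\mu}{\lambda(t)}\in(0,1],\qquad Q^W=\mu\int_Wx(t)\,\dd t .
\]
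Clearly $Q^W\le Hn$. The full record is the case $(M,H)=(0,1)$, in which $Q^W=Q_T$.

\parhead{One cluster.} Let $w(t)=1-\E e^{-X(t)/\mu}$. The following estimate replaces the analysis of the rough limit.

\begin{lemma}\label{lem:cluster}
For every $u>0$,
\[
\mu\int_0^\infty w\le C,\qquad \mu\int_0^{uT}w\le Cu^{(1-\gamma)/2},\qquad \mu\int_{uT}^\infty w\le Cu^{-\gamma}.
\]
\end{lemma}

\begin{proof}
The excitation $X(t)$ equals $\rho g(t)$ plus the excitations of the independent clusters rooted at the children of the root. By (F2),
\begin{equation}\label{eq:laplace}
-\log(1-w)=\rho g/\mu+\rho\,g*w ,
\end{equation}
and therefore
\begin{equation}\label{eq:quadratic}
w+\tfrac12w^2\le g/\mu+\rho\,g*w .
\end{equation}
Put $J=1+\mu\int_0^\infty w$. It is finite by \eqref{eq:mean}, because $\mu w\le\E X$.

Fix $\kappa=(1+\gamma)/2$, so that $\gamma<\kappa<1$, and take the weight $h(t)=\min\{1,t/(uT)\}^\kappa$. By \eqref{eq:tail},
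\[
\int_0^\infty hg=\int_0^{uT}h'\bar F\le C(uT)^{-\gamma},\qquad\text{and}\qquad \int_0^{uT}\frac1h=\frac{uT}{1-\kappa}.
\]
Since $h$ is concave and $h(0)=0$, we have $h(s+t)\le h(s)+h(t)$, and so
\[
\int h\,(g*w)=\iint h(s+t)\,w(s)g(t)\,\dd s\,\dd t\le\int hw+\int w\int hg .
\]
Multiplying \eqref{eq:quadratic} by $h$ and integrating over $(0,\infty)$ now gives
\begin{equation}\label{eq:key}
a\int hw+\frac12\int hw^2\le\frac J\mu\int hg\le\frac{CJ}{\mu}\,(uT)^{-\gamma}.
\end{equation}
We use the first term of \eqref{eq:key} on $(uT,\infty)$, where $h=1$. On $(0,uT)$ we use the second term and the Cauchy--Schwarz inequality. Since $aT^\gamma=\lambda^*$ and $\mu T^{1-\gamma}=\mu^*$, this yields
\begin{equation}\label{eq:two}
\mu\int_{uT}^\infty w\le CJu^{-\gamma},\qquad
\Big(\mu\int_0^{uT}w\Big)^2\le\mu^2\int_0^{uT}\frac1h\int hw^2\le CJu^{1-\gamma}.
\end{equation}
Choose the constant $u$ so large that the first bound is at most $J/2$. Then $J\le1+J/2+C\sqrt J$, whence $J\le C$. Inserting this into \eqref{eq:two}, for arbitrary $u$, completes the proof.
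\end{proof}

\parhead{The observed information.} The first part of the next result uses the start of the record, and the second uses averaging over a long window.

\begin{proposition}\label{prop:Q}
There is a constant $p\in(0,1]$, depending only on $(\gamma,c_g,\mu^*,\lambda^*)$, such that:
\begin{enumerate}
\item[(i)] $\PP(Q_T<\eta n)\le C\eta^{(1-\gamma)/2}$ for $0<\eta\le1/2$;
\item[(ii)] $\PP(Q^W<pHn/2)\le CH^{-\gamma}$ for all $M\ge0$ and $H\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y(t)=e^{1-\lambda(t)/\mu}$. Then $0<Y\le x\le1$, because $e^{y-1}\ge y$. By \eqref{eq:shot}, (F2) and Lemma~\ref{lem:cluster},
\begin{equation}\label{eq:EY}
\E Y(t)=\exp\Big\{-\mu\int_0^tw\Big\}\ge e^{-C}=:p .
\end{equation}

(i) For $t\le2\eta T$, \eqref{eq:EY} and Lemma~\ref{lem:cluster} give $\E\{1-Y(t)\}\le C\eta^{(1-\gamma)/2}$. If $Q_T<\eta n$, then $\int_0^{2\eta T}Y<\eta T$, so the average of $1-Y$ over $[0,2\eta T]$ exceeds $1/2$. Apply Markov's inequality.

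(ii) For $s<t$ use \eqref{eq:shot} to write $Y(t)=Y'Y''$, where $Y'$ collects the immigrants up to time $s$ and $Y''$ the later ones. Both factors lie in $(0,1]$, and $Y''$ is independent of $(Y(s),Y')$. By (F2) and Lemma~\ref{lem:cluster},
\[
\begin{aligned}
\Cov\big(Y(s),Y(t)\big)&=\E Y''\,\Cov\big(Y(s),Y'\big)\le1-\E Y'\\
&\le\mu\int_{t-s}^\infty w\le C\Big(\frac{t-s}T\Big)^{-\gamma}.
\end{aligned}
\]
The average of $Y$ over $W$ therefore has variance at most $CH^{-\gamma}$. Its mean is at least $p$, and it is at most $Q^W/(Hn)$. Apply Chebyshev's inequality.
\end{proof}

\begin{remark}\label{rem:B}
By \eqref{eq:EY}, the boundary-information coefficient $B_T=\E Q_T/n$ of \cite[Section~4]{HM} lies in $[p,1]$. This excludes the polynomial decay of $B_T$ that is considered there as a possibility.
\end{remark}

\parhead{The number of events.} The curvature of the likelihood in $\rho$ comes from the event count.

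\begin{lemma}\label{lem:count}
If $n^{-2}\le\eta\le1$, then $\PP\{N(W)<\eta Hn^2\}\le C\sqrt\eta$ for all $M\ge0$ and $H\ge1$.
\end{lemma}

\begin{proof}
Measure time from the start of the window, so that $W=(0,L]$ with $L=HT$, and put $D_t=\int_0^t\lambda-N(0,t]$. An event at $t_i\in(0,t]$ contributes $\rho\{1-\bar F(t-t_i)\}\ge1-a-\bar F(t-t_i)$ to $\int_0^t\lambda$. Events before the window contribute a nonnegative amount. Hence
\[
\mu t\le D_t+\sum_{0<t_i\le t}\{a+\bar F(t-t_i)\}.
\]
Average over $t\in[0,L]$. Since $a+L^{-1}\int_0^L\bar F\le CT^{-\gamma}\le C/n$, we obtain
\begin{equation}\label{eq:balance}
\frac{Hn}2\le\frac1L\int_0^L|D_t|\,\dd t+\frac Cn\,N(W).
\end{equation}
Let $k=\lceil\eta Hn^2\rceil\le2\eta Hn^2$, and let $\tau$ be the time of the $k$th event after the start of the window. By (F3), $\E D_{t\wedge\tau}^2=\E N(0,t\wedge\tau]\le k$. On the event $A=\{N(W)<\eta Hn^2\}$ we have $\tau>L$, so $D_t=D_{t\wedge\tau}$ for $t\le L$. Multiplying \eqref{eq:balance} by $\mathbf 1_A$ and taking expectations gives
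\[
\frac{Hn}2\,\PP(A)\le n\sqrt{2\eta H}+C\eta Hn .
\]
The claim follows because $H\ge1$ and $\eta\le1$.
\end{proof}

\section{Estimating both parameters}\label{sec:estimation}

The log-likelihood on $W$, conditional on the past, is
\[
\ell(m,r)=\sum_{t_i\in W}\log\{m+rG(t_i)\}-\int_W\{m+rG(t)\}\,\dd t .
\]
Let $\Theta\subset[0,\infty)^2$ be any convex set that contains the true value $(\mu,\rho)$. Define
\[
\xi_j=\int_Wx(t)^j\,\{N(\dd t)-\lambda(t)\,\dd t\},\qquad j=0,1,2 .
\]
With $x_i=x(t_i)$ and all sums taken over $t_i\in W$, the identity $x\lambda=\mu$ gives
\begin{equation}\label{eq:sums}
\sum_ix_i=Hn+\xi_1,\qquad\sum_ix_i^2=Q^W+\xi_2 .
\end{equation}

\parhead{A pathwise bound.} No probability is involved in the next lemma.

\begin{lemma}\label{lem:basic}
Let $0<\eta\le1\le K$ and $\sqrt n\ge14K/\eta$. Suppose that
\begin{equation}\label{eq:good}
\begin{gathered}
Q^W\ge\eta Hn,\qquad N(W)\ge\eta Hn^2,\\
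|\xi_0|\le Kn\sqrt H,\qquad|\xi_1|\vee|\xi_2|\le K\sqrt{Hn}.
\end{gathered}
\end{equation}
Then every maximiser $(\hat\mu,\hat\rho)$ of $\ell$ over $\Theta$ satisfies
\[
\Big|\frac{\hat\mu}\mu-1\Big|\le\frac{8K}{\eta\sqrt{Hn}},\qquad
\Big|\frac{1-\hat\rho}{1-\rho}-1\Big|\le\frac{4K}{\eta\,\mathcal I\sqrt H}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\hat\rho/\rho-1$ and $\alpha=\hat\mu/\mu-\hat\rho/\rho$. The fitted intensity is then
\[
\hat\mu+\hat\rho G=\lambda(1+z),\qquad z=\alpha x+\beta .
\]
Write $z_i=z(t_i)$ and $R=(Hn\alpha^2+Hn^2\beta^2)^{1/2}$, and note that $|\alpha|+|\beta|\le2R/\sqrt{Hn}$.

\emph{Step 1 (first-order condition).} Along the segment from $(\mu,\rho)$ to $(\hat\mu,\hat\rho)$, the log-likelihood ratio is $\sum_i\log(1+sz_i)-s\int_Wz\lambda$, $0\le s\le1$. It is maximal at $s=1$. Hence every $1+z_i$ is positive and $\sum_iz_i/(1+z_i)\ge\int_Wz\lambda$. Subtracting both sides from $\sum_iz_i$ gives
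\[
\sum_i\frac{z_i^2}{1+z_i}\le\sum_iz_i-\int_Wz\lambda=\alpha\xi_1+\beta\xi_0\le2KR .
\]
Since $1+z_i\le1+2R/\sqrt n$, it follows that
\begin{equation}\label{eq:upper}
\sum_iz_i^2\le2KR+\frac{4K}{\sqrt n}R^2 .
\end{equation}

\emph{Step 2 (curvature).} By \eqref{eq:sums},
\[
\sum_iz_i^2=\big\{\alpha^2Q^W+\beta^2N(W)\big\}+\alpha^2\xi_2+2\alpha\beta(Hn+\xi_1).
\]
The term in braces is at least $\eta R^2$, and $\alpha^2|\xi_2|\le KR^2/\sqrt n$. Moreover, $2|\alpha\beta|Hn\le R^2/\sqrt n$ and $|Hn+\xi_1|\le2KHn$. Therefore
\begin{equation}\label{eq:lowerq}
\sum_iz_i^2\ge\Big(\eta-\frac{3K}{\sqrt n}\Big)R^2 .
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lowerq} give $(\eta-7K/\sqrt n)R^2\le2KR$, so $R\le4K/\eta$. Finally, $|\hat\mu/\mu-1|=|\alpha+\beta|\le2R/\sqrt{Hn}$ and $|\hat\rho-\rho|/a\le|\beta|/a\le R/(\mathcal I\sqrt H)$.
\end{proof}

\parhead{The main theorem.} It remains to check that \eqref{eq:good} holds with high probability.

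\begin{theorem}\label{thm:main}
Assume \eqref{eq:tail} and \eqref{eq:scaling}. For every $\varepsilon>0$ there are finite constants $K_\varepsilon,H_\varepsilon,T_\varepsilon$ with the following property. Let $T\ge T_\varepsilon$, and suppose either that $(M,H)=(0,1)$, or that $M\ge0$ and $H\ge H_\varepsilon$. Then, with probability at least $1-\varepsilon$,
\[
Hn/K_\varepsilon\le Q^W\le Hn
\]
and every maximiser of $\ell$ over $\Theta$ satisfies
\[
\Big|\frac{\hat\mu}\mu-1\Big|\le\frac{K_\varepsilon}{\sqrt{Hn}},\qquad
\Big|\frac{1-\hat\rho}{1-\rho}-1\Big|\le\frac{K_\varepsilon}{\sqrt H}.
\]
\end{theorem}

\begin{proof}
By (F3) and \eqref{eq:mean}, $\E\xi_0^2\le HT\mu/a=Hn^2/\mathcal I$. For $j=1,2$ we have $\E\xi_j^2\le\E\int_Wx\lambda=Hn$. By Chebyshev's inequality, the second line of \eqref{eq:good} fails with probability at most $(2+1/\mathcal I)/K^2$. Choose $K\ge1$ so that this is at most $\varepsilon/3$.

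Next choose $\eta\in(0,p/2]$ and $H_\varepsilon\ge1$ so that each bound in Proposition~\ref{prop:Q} and Lemma~\ref{lem:count} is at most $\varepsilon/3$. Choose $T_\varepsilon$ so that $\rho\ge1/2$ and $\sqrt n\ge14K/\eta$ for $T\ge T_\varepsilon$; the latter implies $\eta\ge n^{-2}$. In both cases of the theorem, \eqref{eq:good} then holds with probability at least $1-\varepsilon$. Lemma~\ref{lem:basic} gives the result with $K_\varepsilon=(8K/\eta)\max\{1,1/\mathcal I\}$.
\end{proof}

\parhead{The full record.} Fix $r_0\in(0,1)$, and let $(\hat\mu_T,\hat\rho_T)$ maximise the likelihood on $[0,T]$ over $(0,\infty)\times[r_0,1]$. A maximiser exists whenever the record contains an event, which has probability $1-e^{-n}$. Indeed, $G(t_1)=0$, so $\ell\to-\infty$ uniformly in $r$ both as $m\downarrow0$ and as $m\to\infty$. The following corollary contains \cite[Theorem~5.8]{HM}.

\begin{corollary}\label{cor:full}
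As $T\to\infty$, $Q_T\to\infty$ in probability and
\[
\sqrt{\mu T}\,\Big(\frac{\hat\mu_T}\mu-1\Big)=O_P(1),\qquad\frac{1-\hat\rho_T}{1-\rho}=O_P(1).
\]
In particular, \eqref{eq:HM} holds. No estimator of $1-\rho$ is uniformly locally consistent in relative terms.
\end{corollary}

\begin{proof}
The parameter set is convex and contains $(\mu,\rho)$ for large $T$, so Theorem~\ref{thm:main} applies with $(M,H)=(0,1)$. It implies \eqref{eq:HM} because $Q_T/\log\log(Q_T\vee e^e)\le Q_T\le\mu T$. The last assertion is Proposition~\ref{prop:lower}, in which $\delta$ does not depend on $T$.
\end{proof}

Taking $\Theta=(0,\infty)\times\{\rho\}$ gives the same rate when $\rho$ is known, and hence \cite[Theorem~5.3]{HM}.

\begin{remark}[The rate is optimal]\label{rem:optimal}
Replace $\mu$ by $(1+\delta)\mu$ and keep $\rho$ fixed. By (F4) the divergence is at most $\delta^2n$. For $\delta=(8n)^{-1/2}\le1/2$, the argument of Proposition~\ref{prop:lower} shows that every estimator of the baseline has relative error at least $\delta/3$, with probability at least $3/8$, under one of the two laws.
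\end{remark}

\parhead{Long windows.} Let $(\hat\mu^W,\hat\rho^W)$ maximise $\ell$ over $[0,\infty)\times[r_0,1]$, or over $[0,\infty)\times\{\rho\}$ if $\rho$ is known. A maximiser exists because $\ell$ is upper semicontinuous and tends to $-\infty$ as $m\to\infty$. The following corollary contains \cite[Theorems~5.9 and~5.11]{HM}.

\begin{corollary}\label{cor:windows}
For all $K,\delta>0$, let $E$ be the event that
\[
Q^W\ge K,\qquad\Big|\frac{\hat\mu^W}\mu-1\Big|\le\delta,\qquad\Big|\frac{1-\hat\rho^W}{1-\rho}-1\Big|\le\delta .
\]
Then $\lim_{H\to\infty}\liminf_{T\to\infty}\inf_{M\ge0}\PP(E)=1$.
\end{corollary}

\begin{proof}
Fix $\varepsilon>0$ and $H\ge\max\{H_\varepsilon,(K_\varepsilon/\delta)^2\}$. Since $n\to\infty$, Theorem~\ref{thm:main} gives $\PP(E)\ge1-\varepsilon$ for all $M\ge0$ once $T$ is large.
\end{proof}

The bound on the margin does not conflict with Proposition~\ref{prop:lower}, since a window of length $HT$ has information index $H\mathcal I$.

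\section{Discussion}\label{sec:discussion}

The difference between the two parameters comes down to two counts. An effective number of order $n$ of events occur while the intensity is comparable to its baseline, and they determine $\mu$ to relative accuracy $n^{-1/2}$. The whole record has of order $n^2$ events, and they determine $\rho$ to absolute accuracy $n^{-1}$, which is the size of the margin itself. The cross term between the two directions is smaller by a factor $n^{-1/2}$, so not knowing $\rho$ does not affect the rate for $\mu$.

The kernel enters only through the upper bound \eqref{eq:tail}. Regular variation and the restriction $\gamma>1/2$, which are needed for the rough limit, play no role. The condition $\gamma<1$ is essential to the argument, since the exponent of the weight in Lemma~\ref{lem:cluster} must lie strictly between $\gamma$ and $1$. The proof therefore does not cover the regime $1-\rho\asymp T^{-1}$, $\mu\asymp1$ of \cite{JR15}.

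Our estimates give orders of magnitude and do not identify limits. The convergence of $B_T$, the limit law of $Q_T/n$ and the self-normalised Gaussian limit suggested in \cite[Remark~5.12]{HM} are not settled here. The convergence of the stationary intensity \cite[Theorem~4.4]{HM} is a separate result about the scaling limit, which we neither use nor reprove.

\end{document}
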